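\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[capitalise]{cleveref}

\def\Nat{\mathbb{N}}
\def\Real{\mathbb{R}}
\def\ind{\mathbf{1}}
\def\Prob{\mathsf{P}}
\def\Expect{\mathsf{E}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}

\begin{document}
\title{Stochastic Invariants Without Martingale Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an elementary proof of the converse theorem behind the quantitative
supermartingale certificates of Abate, Giacobbe and Roy. The theorem states
that any shift-invariant specification of a Markov chain is approximated from
within, up to a null set, by the event of staying forever in one region. The
error is arbitrarily small on general state spaces and zero on finite ones.
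The original proof rests on L\'evy's 0-1 law. Ours consists of two inequalities
read off the Markov property at fixed times: one is summed, and the other is
extended by the monotone class theorem. It uses no martingales, no almost-sure
convergence and no 0-1 law. It also provides the region and its value function
explicitly in terms of the error, for all initial distributions at once.
\end{abstract}

\section{Introduction}

A quantitative certificate is a witness that a stochastic system meets its
specification with at least a given probability. When the state space is
infinite, this probability can rarely be computed, and certificates allow one
to bound it by checking inequalities over single transitions. A common design
splits the task in two. One part, a stochastic invariant, bounds the
probability of ever leaving some region. The other shows that almost every
trajectory confined to that region meets the
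specification~\cite{CNZ17,CGMZ22,MS25}.

Abate, Giacobbe and Roy showed that this split loses essentially nothing for
specifications that are unaffected by finite prefixes. Their main result is
that a suitable region always exists, with arbitrarily small error for general
Markov chains and with no error for finite ones~\cite[Theorems~4
and~5]{AGR25}. Their proof follows the probability of satisfaction along a
trajectory. It shows that this process is a martingale which is absorbed at
zero, identifies its limit by L\'evy's 0-1 law, deduces that its infimum is
positive almost exactly on the specification, and finds a threshold by a
further passage to the limit.

We prove the same result without studying the limiting behaviour of this
process. Let $L$ be the specification, and let $I$ consist of the states from
which $L$ has probability greater than $\epsilon$. Trajectories that leave $I$
contribute at most $\epsilon$ to the probability of $L$, by a standard
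first-exit estimate. The substantial claim is that almost all trajectories in
$I^\omega$, those that never leave $I$, belong to $L$. Our observation is that
the Markov property gives
\begin{equation*}
  \epsilon\,\Prob_\mu(C \cap I^\omega) \leq \Prob_\mu(C \cap L)
\end{equation*}
for every event $C$ that depends on a finite time horizon. The horizon appears
on neither side, and both sides are measures in $C$. Hence the inequality holds
for all events, and taking $C$ to be the complement of $L$ proves the claim.

We obtain three things from this observation. The first is a short proof of the
main result of~\cite{AGR25} under its original hypotheses, given in full in
Appendices~\ref{app:general} and~\ref{app:finite}. The second is a slightly
stronger statement: the threshold is $\epsilon$ itself, whereas the original one
is unspecified and is chosen after the initial distribution. The third is a
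closed formula for the value function that certifies the invariant.

\section{Stochastic Invariants}

Let $(S,\Sigma)$ be an arbitrary measurable space of states and
$P \colon S \times \Sigma \to [0,1]$ a transition probability kernel. We work on
the trajectory space $\Omega = S^\omega$ with its product $\sigma$-algebra $\F$,
its coordinate maps $\Phi_0, \Phi_1, \ldots$, and the shift
$\theta(s_0,s_1,\ldots) = (s_1,s_2,\ldots)$. We write
$\F_n = \sigma(\Phi_0,\ldots,\Phi_n)$. The \emph{finite-horizon events}
$\A = \bigcup_n \F_n$ form an algebra, which generates $\F$. For
$I \in \Sigma$, the event of staying in $I$ is
$I^\omega = \bigcap_n \{\Phi_n \in I\}$.

Each initial distribution $\mu$ determines the law $\Prob_\mu$ on $(\Omega,\F)$
of the time-homogeneous Markov chain with kernel $P$. We denote its expectation
by $\Expect_\mu$, and the Dirac measure at $s$ by $\delta_s$. Our proofs rely on
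two textbook facts.
\begin{description}
\item[Markov property.] For every bounded measurable
$H \colon \Omega \to \Real$, the map $s \mapsto \Expect_{\delta_s}[H]$ is
measurable and, for all $n \in \Nat$ and $C \in \F_n$~\cite[Section~3.4]{MT09},
\begin{equation}\label{eqn:markov}
  \Expect_\mu\bigl[\ind_C \cdot (H \circ \theta^n)\bigr]
  = \Expect_\mu\bigl[\ind_C \cdot \Expect_{\delta_{\Phi_n}}[H]\bigr].
\end{equation}
\item[Monotone class theorem.] If a family of sets contains an algebra and is
closed under countable increasing unions and countable decreasing
intersections, then it contains the generated
$\sigma$-algebra~\cite[Theorem~3.4]{Bil95}.
\end{description}

\begin{definition}[Shift Invariance and Level Sets]
A specification is an event $L \in \F$, and it is shift-invariant if
$\theta^{-1}L = L$. Its satisfaction function $h$ and its level sets
$I_\epsilon \in \Sigma$, for $\epsilon \geq 0$, are
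\begin{equation}
  h(s) = \Prob_{\delta_s}(L), \qquad
  I_\epsilon = \{ s \in S \colon h(s) > \epsilon \}.
\end{equation}
\end{definition}

The following is \cite[Theorem~4]{AGR25}, with the region made explicit and
independent of the initial distribution.

\begin{theorem}[General Markov Chains]\label{thm:general}
Let $L \in \F$ be shift-invariant, let $\epsilon > 0$, and put
$I = I_\epsilon$. Then every initial distribution $\mu$ satisfies
\begin{gather}
  \Prob_\mu(I^\omega \setminus L) = 0, \label{eqn:null}\\
  \Prob_\mu(L) - \epsilon \leq \Prob_\mu(I^\omega) \leq \Prob_\mu(L).
  \label{eqn:approx}
\end{gather}
\end{theorem}

\begin{example}[Level Sets of the Gambler's Ruin]\label{ex:gambler}
The running example of~\cite{AGR25} is the walk on $\Nat$ that is absorbed at
$0$ and elsewhere moves up with probability $0.51$ and down with probability
$0.49$. Let $L$ be the event that $0$ is visited infinitely often. Then
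$h(x) = r^x$ with $r = 49/51$, and the choice $\epsilon = r^y$ for an integer
$y \geq 1$ gives $I_\epsilon = \{0,\ldots,y-1\}$. \Cref{eqn:null} says that a
gambler whose fortune stays below $y$ is almost surely ruined. The lower bound
in \cref{eqn:approx} reflects that a gambler who reaches $y$ is later ruined
with probability only $r^y$, and it is an equality for $\mu = \delta_y$. The
hypothesis $\epsilon > 0$ is necessary: $I_0 = \Nat$ violates \cref{eqn:null}
from every positive initial state. \qed
\end{example}

On a finite state space the level sets stop changing before the threshold
reaches zero. This yields \cite[Theorem~5]{AGR25}.

\begin{theorem}[Finite Markov Chains]\label{thm:finite}
Let $L \in \F$ be shift-invariant, let $S$ be finite, and put $I = I_0$. Then
every initial distribution $\mu$ satisfies \cref{eqn:null} and
$\Prob_\mu(I^\omega) = \Prob_\mu(L)$.
\end{theorem}

\begin{remark}[Positivity of the Infimum]
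The original proofs of both theorems start from the identity
\cite[Theorem~3]{AGR25}
\begin{equation}
  \Prob_\mu(L) = \Prob_\mu\bigl(\inf_n h(\Phi_n) > 0\bigr).
\end{equation}
Here it is a consequence. The event on the right is the increasing union of the
events $I_{1/k}^\omega$ for $k \geq 1$, whose probabilities tend to
$\Prob_\mu(L)$ by \cref{eqn:approx}. \qed
\end{remark}

\begin{remark}[Role of the Monotone Class Theorem]
We use this theorem once, to conclude that finite measures with
$\nu \leq \rho$ on $\A$ satisfy $\nu \leq \rho$ on $\F$. This fact can also be
checked by hand. Put $m = \nu + \rho$, and call $E \in \F$ approximable if
$\inf_{C \in \A} m(E \mathbin{\triangle} C) = 0$. Approximable events include
$\A$ and are closed under complements and finite unions. They are closed under
countable unions too, since a countable union differs from a finite subunion by
a set of arbitrarily small measure. Thus every $E \in \F$ is approximable, and
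it remains to note that
$\nu(E) - \rho(E) \leq \nu(C) - \rho(C) + m(E \mathbin{\triangle} C)
\leq m(E \mathbin{\triangle} C)$ for all $C \in \A$. \qed
\end{remark}

\section{Quantitative Supermartingale Certificates}

The proof rule of~\cite[Theorem~6]{AGR25} establishes $\Prob_\mu(L) \geq p$, for
$p \in (0,1]$, from a region $I \in \Sigma$ such that
\begin{equation}\label{eqn:rule}
  \Prob_\mu(I^\omega) \geq p
  \qquad\text{and}\qquad
  \Prob_\mu(L \mid I^\omega) = 1.
\end{equation}
It is sound because
$\Prob_\mu(L) \geq \Prob_\mu(L \cap I^\omega) = \Prob_\mu(I^\omega)$. In
practice, the first premise is discharged with Kushner's
inequality~\cite{Kus65}, by exhibiting a measurable value function
$V_0 \colon S \to \Real_{\geq 0}$ such that
\begin{equation}\label{eqn:value}
  PV_0 \leq V_0 \text{ on } I, \qquad
  V_0 \geq 1 \text{ on } S \setminus I, \qquad
  1 - \mu V_0 \geq p,
\end{equation}
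where $PV_0(s) = \int V_0(u)\,P(s,\mathrm{d}u)$ and
$\mu V_0 = \int V_0\,\mathrm{d}\mu$. Our level sets give the completeness of this
rule~\cite[Theorems~7 and~8]{AGR25}, together with a value function that is
affine in $h$.

\begin{theorem}[Completeness with Explicit Certificates]\label{thm:complete}
Let $L \in \F$ be shift-invariant and let $0 \leq \epsilon < \Prob_\mu(L)$.
Assume that $\epsilon > 0$ or that $S$ is finite. Then
\cref{eqn:rule,eqn:value} hold for
\begin{equation}\label{eqn:certificate}
  p = \Prob_\mu(L) - \epsilon, \qquad
  I = I_\epsilon, \qquad
  V_0 = \frac{1-h}{1-\epsilon}.
\end{equation}
\end{theorem}
The condition $\epsilon < \Prob_\mu(L)$ only expresses the requirement $p > 0$
of the proof rule.

\begin{example}[A Certificate for the Gambler's Ruin]
In \cref{ex:gambler} with $\epsilon = r^y$, \cref{eqn:certificate} gives
$V_0(x) = (1-r^x)/(1-r^y)$. This is the value function presented for this
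particular chain in~\cite[Section~3]{AGR25}, which is therefore an instance of a
general formula. \qed
\end{example}

\begin{remark}[$\omega$-Regular Specifications]
Acceptance by a deterministic Streett automaton is a shift-invariant event of
the product of the automaton with the chain. Our theorems thus apply to
$\omega$-regular specifications in the way described
in~\cite[Section~4]{AGR25}. There, the second premise of \cref{eqn:rule} is
discharged with Streett supermartingales~\cite{AGR24}. Their soundness is
independent of the converse theorems, and we do not revisit it. \qed
\end{remark}

\section{Related Work}

The existence and completeness results proved here are due to Abate, Giacobbe
and Roy~\cite{AGR25}, who also take a level set of $h$ as their region. Earlier
approximation results of this kind concern the termination of probabilistic
programs~\cite{FCSKKZ23,MS25}. Describing shift-invariant events by regions of
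the state space goes back at least to Blackwell's almost closed sets for
countable chains~\cite{Bla55}. L\'evy's 0-1 law is a customary tool for tail
objectives~\cite{Cha07}, and Kiefer et al.\ combine it with level sets of the
satisfaction probability in countable Markov decision processes~\cite{KMST20}.

For reachability, statements akin to \cref{eqn:null} underlie the decisiveness
of globally coarse chains~\cite{ABM07}. Bouyer et al.\ establish such a
statement on general state spaces and explain how it follows from L\'evy's
law~\cite{BBRRV20}. Recent work on reactivity properties goes beyond stochastic
invariants and reduces acceptance to safety and almost-sure
termination~\cite{AGIR26}. It starts from the almost-sure convergence of return
probabilities and from Orey's theorem. We do not reprove that finer
decomposition.

The two techniques that we use are classical. Splitting by the first exit time
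is the argument behind the maximal inequalities of Ville and Doob. This alone
would shorten the proof in~\cite{AGR25}, but would leave \cref{eqn:null} resting
on L\'evy's law. The textbook proof of that law passes through the upcrossing
inequality, almost-sure and $L^1$ convergence of martingales, and finally an
extension from $\A$ to $\F$ that identifies the limit~\cite[Chapter~4]{Dur19}.
Of these steps we retain only the extension, which is also familiar from the
proof of Kolmogorov's 0-1 law. Our contribution is to apply it directly to an
inequality that does not involve time, so that no limit has to be constructed.
We are not aware of an earlier proof of \cref{thm:general} along these lines.

\section{Conclusion}

We have derived the existence of tight stochastic invariants for
shift-invariant specifications from the Markov property and elementary measure
theory. The same construction serves general and finite state spaces: keep the
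states whose satisfaction probability exceeds the tolerated error. Both this
region and its value function are independent of the initial distribution.

\begin{thebibliography}{99}

\bibitem{AGIR26}
Abate, A., Giacobbe, M., Ichtchenko, S., Roy, D.: Complete $\omega$-regular
supermartingale certificates. In: LICS. LIPIcs, vol.~380 (2026),
arXiv:2605.21134

\bibitem{AGR24}
Abate, A., Giacobbe, M., Roy, D.: Stochastic omega-regular verification and
control with supermartingales. In: CAV. LNCS, vol.~14683, pp.~395--419 (2024)

\bibitem{AGR25}
Abate, A., Giacobbe, M., Roy, D.: Quantitative supermartingale certificates.
In: CAV. LNCS, vol.~15932, pp.~3--28 (2025). Numbering follows arXiv:2504.05065

\bibitem{ABM07}
Abdulla, P.A., Ben~Henda, N., Mayr, R.: Decisive Markov chains. Log. Methods
Comput. Sci. \textbf{3}(4) (2007)

\bibitem{Bil95}
Billingsley, P.: Probability and Measure, 3rd edn. Wiley (1995)

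\bibitem{Bla55}
Blackwell, D.: On transient Markov processes with a countable number of states
and stationary transition probabilities. Ann. Math. Statist. \textbf{26},
654--658 (1955)

\bibitem{BBRRV20}
Bouyer, P., Brihaye, T., Randour, M., Rivi\`ere, C., Vandenhove, P.:
Decisiveness of stochastic systems and its application to hybrid models. In:
GandALF (2020), arXiv:2001.04347

\bibitem{Cha07}
Chatterjee, K.: Concurrent games with tail objectives. Theor. Comput. Sci.
\textbf{388}, 181--198 (2007)

\bibitem{CGMZ22}
Chatterjee, K., Goharshady, A.K., Meggendorfer, T., \v{Z}ikeli\'c, \DJ.: Sound
and complete certificates for quantitative termination analysis of
probabilistic programs. In: CAV (2022)

\bibitem{CNZ17}
Chatterjee, K., Novotn\'y, P., \v{Z}ikeli\'c, \DJ.: Stochastic invariants for
probabilistic termination. In: POPL (2017)

\bibitem{Dur19}
Durrett, R.: Probability: Theory and Examples, 5th edn. Cambridge University
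Press (2019)

\bibitem{FCSKKZ23}
Feng, S., Chen, M., Su, H., Kaminski, B.L., Katoen, J.P., Zhan, N.: Lower bounds
for possibly divergent probabilistic programs. Proc. ACM Program. Lang.
\textbf{7}(OOPSLA1) (2023)

\bibitem{KMST20}
Kiefer, S., Mayr, R., Shirmohammadi, M., Totzke, P.: Strategy complexity of
parity objectives in countable MDPs. In: CONCUR (2020), arXiv:2007.05065

\bibitem{Kus65}
Kushner, H.J.: On the stability of stochastic dynamical systems. Proc. Natl.
Acad. Sci. USA \textbf{53}(1), 8--12 (1965)

\bibitem{MS25}
Majumdar, R., Sathiyanarayana, V.R.: Sound and complete proof rules for
probabilistic termination. Proc. ACM Program. Lang. \textbf{9}(POPL) (2025)

\bibitem{MT09}
Meyn, S., Tweedie, R.L.: Markov Chains and Stochastic Stability, 2nd edn.
Cambridge University Press (2009)

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

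Shift invariance gives $\ind_L \circ \theta^n = \ind_L$, so \cref{eqn:markov}
with $H = \ind_L$ reads
\begin{equation}\label{eqn:key}
  \Prob_\mu(C \cap L) = \Expect_\mu[\ind_C\, h(\Phi_n)]
  \qquad\text{for all } n \in \Nat \text{ and } C \in \F_n.
\end{equation}

\paragraph{Staying in $I$.}
For every $n$ we have $\epsilon\,\ind_{I^\omega} \leq h(\Phi_n)$ pointwise. By
\cref{eqn:key}, every $C \in \A$ therefore satisfies
\begin{equation}\label{eqn:domination}
  \epsilon\,\Prob_\mu(C \cap I^\omega) \leq \Prob_\mu(C \cap L).
\end{equation}
Both sides are finite measures in $C$, so the inequality is preserved under
monotone limits of events. By the monotone class theorem it holds for all
$C \in \F$. For $C = \Omega \setminus L$ its right-hand side is zero, and
\cref{eqn:null} follows because $\epsilon > 0$.

\paragraph{Leaving $I$.}
The events
$D_n = \{\Phi_0,\ldots,\Phi_{n-1} \in I,\ \Phi_n \notin I\} \in \F_n$, for
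$n \geq 0$, partition $\Omega \setminus I^\omega$, and
$h(\Phi_n) \leq \epsilon$ on $D_n$. By \cref{eqn:key},
\begin{equation}
  \Prob_\mu(L \setminus I^\omega)
  = \sum_{n=0}^\infty \Expect_\mu[\ind_{D_n} h(\Phi_n)]
  \leq \epsilon \sum_{n=0}^\infty \Prob_\mu(D_n)
  \leq \epsilon.
\end{equation}
By \cref{eqn:null}, the left-hand side equals
$\Prob_\mu(L) - \Prob_\mu(I^\omega)$. This difference thus lies in
$[0,\epsilon]$, which is \cref{eqn:approx}. \qed

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

Since $h$ takes finitely many values, $I_\epsilon = I_0$ for all sufficiently
small $\epsilon > 0$. Apply \cref{thm:general} to these $\epsilon$ and let
$\epsilon \to 0$ in \cref{eqn:approx}. \qed

\section{Proof of Theorem~\ref{thm:complete}}

\Cref{thm:general}, or \cref{thm:finite} if $\epsilon = 0$, gives
$\Prob_\mu(I^\omega) \geq p > 0$ and $\Prob_\mu(I^\omega \setminus L) = 0$, hence
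\cref{eqn:rule}.

Since $\epsilon < 1$, the function $V_0$ is well defined, measurable and
non-negative. Outside $I$ we have $h \leq \epsilon$, and so $V_0 \geq 1$. Now
take $C = \Omega$ in \cref{eqn:key}. With initial distribution $\delta_s$ and
$n = 1$ it gives $h(s) = Ph(s)$, so $PV_0 = V_0$ everywhere. With initial
distribution $\mu$ and $n = 0$ it gives $\mu h = \Prob_\mu(L)$, so
$1 - \mu V_0 = p/(1-\epsilon) \geq p$. This proves \cref{eqn:value}. \qed

\end{document}
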